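\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Function spaces in the Dunkl setting]{On Besov, Triebel--Lizorkin and Sobolev spaces in the Dunkl setting -- the exact range of coincidence with the classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_k$ be the Dunkl Laplacian of a root system $R\subset\RN$ with a multiplicity function $k\ge0$, $k\not\equiv0$, and let $w$ be the Dunkl weight. Dziuba\'nski and Hejna showed that the Lipschitz spaces of positive order defined by $\Delta_k$ are the classical ones. We prove that, for all $0<p,q\le\infty$, the Besov and Triebel--Lizorkin spaces of order $s\in\mathbb R$ defined by $\Delta_k$ coincide with the classical spaces with weight $w$ if and only if $s$ exceeds an explicit number $s_k(p)$. For Lipschitz spaces the condition is $s>-1$. We also prove that, for $1<p<\infty$, the Dunkl--Sobolev space of order $m$ is the weighted Sobolev space if and only if no number $(1+2k(\alpha))/p$ belongs to $\{1,\dots,m\}$.
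\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz spaces $\Lambda^\beta(\RN)$, which Taibleson \cite{Ta} described through the Poisson integral, belong to the following larger scale. Fix an even function $\psi_0\in C_c^\infty(\mathbb R)$ with $\mathbf 1_{[-1,1]}\le\psi_0\le\mathbf 1_{[-2,2]}$, and let $\psi_j(t)=\psi_0(2^{-j}t)-\psi_0(2^{1-j}t)$ for $j\ge1$. Given a weight $w$, we write $dw=w\,dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p(dw)}$. For $0<p,q\le\infty$ and a sequence of functions $g=(g_j)_{j\ge0}$, put
\begin{gather*}
\|g\|_{B_{p,q}}=\Big(\sum_j\|g_j\|_p^q\Big)^{1/q},\qquad
\|g\|_{F_{p,q}}=\Big\|\Big(\sum_j|g_j|^q\Big)^{1/q}\Big\|_p\quad(p<\infty),\\
\|g\|_{F_{\infty,q}}=\sup_{x\in\RN,\ l\in\mathbb N_0}\Big(\frac1{w(B(x,2^{-l}))}\int_{B(x,2^{-l})}\sum_{j\ge l}|g_j|^q\,dw\Big)^{1/q},
\end{gather*}
with suprema for $q=\infty$, so that $F_{\infty,\infty}=B_{\infty,\infty}$. The letter $A$ will stand for $B$ or $F$. The classical weighted Besov or Triebel--Lizorkin space $A^s_{p,q}(w)$ consists of the $f\in\mathcal S'=\mathcal S'(\RN)$ for which $\|(2^{js}\psi_j(\sqrt{-\Delta})f)_j\|_{A_{p,q}}$ is finite; see \cite{Qui,FJ}. The space $B^\beta_{\infty,\infty}(w)$ does not depend on $w$, and it is $\Lambda^\beta(\RN)$ when $\beta>0$.

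This paper determines when $\Delta$ may be replaced here by a Dunkl Laplacian. Let $R\subset\RN$ be a reduced root system with $\|\alpha\|^2=2$ for $\alpha\in R$. Let $G$ be the group generated by the reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$. A \emph{multiplicity} is a $G$-invariant function $k:R\to[0,\infty)$. The Dunkl operators \cite{Du} and the Dunkl Laplacian are
\[
D_\xi=\partial_\xi+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip\alpha\xi\,\delta_\alpha,\qquad
\delta_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},\qquad
\Delta_k=\sum_{j=1}^ND_j^2,
\]
where $D_j=D_{e_j}$. We set
\[
w_k(x)=\prod_{\alpha\in R}|\ip\alpha x|^{k(\alpha)},\qquad \mathbf N_k=N+\sum_{\alpha\in R}k(\alpha).
\]
From now on $k$ is fixed, $w=w_k$ and $\mathbf N=\mathbf N_k$.

Let $P_t=e^{-t\sqrt{-\Delta_k}}$. For $\beta>0$ and $m=[\beta]+1$, Dziuba\'nski and Hejna \cite{DH} defined $\Lambda_k^\beta$ by the norm
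\begin{equation}\label{eq:Lip}
\|f\|_\infty+\sup_{t>0}t^{m-\beta}\|\partial_t^mP_tf\|_\infty
\end{equation}
and proved that $\Lambda^\beta_k=\Lambda^\beta(\RN)$.

For any multiplicity $\kappa$, let $\Psi_j^\kappa(x,y)$ be the kernel of $\psi_j(\sqrt{-\Delta_\kappa})$ with respect to $dw_\kappa$. For $f\in\mathcal S'$ let $\Psi^\kappa_jf(x)=\ip f{\Psi_j^\kappa(x,\cdot)}$. The space $A^{s,\kappa}_{p,q}(w)\subset\mathcal S'$ is defined by the quasi-norm
\[
\|f\|_{A^{s,\kappa}_{p,q}(w)}=\|(2^{js}\Psi^\kappa_jf)_j\|_{A_{p,q}}.
\]
\emph{Whenever $\Psi^\kappa_j$ is applied to a function $f$, that function is identified with the distribution $f\,dw_\kappa$.} The choice $\kappa=0$ gives $A^s_{p,q}(w)$, and $\kappa=k$ gives the Dunkl spaces (cf.\ \cite{KM,Bui1,Bui2}). In particular, $B^{\beta,k}_{\infty,\infty}(w)=\Lambda_k^\beta$ for $\beta>0$ (Lemma \ref{lem:Poisson}).

Let $\mathcal V$ be the finite family of linear spans of subsets of $R$. For $V\in\mathcal V$ write $\kappa(V)=\sum_{\alpha\in R\cap V}\kappa(\alpha)$. For $k\not\equiv0$ define
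\[
s_k(p)=\begin{cases}
\displaystyle\max_{V\in\mathcal V,\ k(V)>0}\Big(\frac{\dim V+k(V)}p-\dim V\Big)&\text{if }1\le p\le\infty,\\[3mm]
\mathbf N/p-N&\text{if }0<p<1.
\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\not\equiv0$, $A\in\{B,F\}$, $0<p,q\le\infty$ and $s\in\mathbb R$.
\begin{enumerate}[\rm(a)]
\item If $s>s_k(p)$, then $A^{s,k}_{p,q}(w)=A^s_{p,q}(w)$ with equivalent quasi-norms. More precisely, $f\mapsto\sum_j(\Psi^k_jf)\,dx$ is an isomorphism of the first space onto the second. A measurable function $f$ of polynomial growth belongs to one space if and only if it belongs to the other, and then the isomorphism sends $f\,dw$ to $f\,dx$.
\item If $s\le s_k(p)$, then the two quasi-norms are not equivalent on $C_c^\infty(\RN)$.
\end{enumerate}
\end{theorem}

The threshold depends neither on $q$ nor on $A$. For $N=1$ it is $(1+2k)/p-1$. For the symmetric group $S_N$ and $p\ge1$ it is the larger of $(1+2k)/p-1$ and $(N-1)((1+Nk)/p-1)$. One always has $s_k(\infty)=-1$.

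We obtain Theorem \ref{thm:main} from a one-sided comparison of two arbitrary multiplicities $\kappa$ and $\lambda$. Let $S=\{\alpha\in R:\lambda(\alpha)-\kappa(\alpha)\notin\mathbb N_0\}$, so that $w_\lambda/w_\kappa$ fails to be smooth exactly on the walls $\alpha^\perp$, $\alpha\in S$. Put $n_V=\dim V$ if $p\ge1$, and $n_V=N$ if $p<1$. Define
\begin{equation}\label{eq:sstar}
s(V)=\frac{n_V+k(V)}p-n_V-\lambda(V),\qquad
s_*=\max\{s(V):V\in\mathcal V,\ V\cap S\ne\emptyset\},
\end{equation}
with $s_*=-\infty$ if $S=\emptyset$.

\begin{theorem}\label{thm:change}
Let $k,\kappa,\lambda$ be multiplicities, $A\in\{B,F\}$, $0<p,q\le\infty$ and $s\in\mathbb R$. The inequality
\begin{equation}\label{eq:change}
\|f\|_{A^{s,\lambda}_{p,q}(w)}\le C\|f\|_{A^{s,\kappa}_{p,q}(w)},\qquad f\in C_c^\infty(\RN),
\end{equation}
holds if and only if $s>s_*$. In this case the series $J_{\kappa,\lambda}f=\sum_j(\Psi_j^\kappa f)\,dw_\lambda$ converges in $\mathcal S'$ and defines a bounded operator from $A^{s,\kappa}_{p,q}(w)$ to $A^{s,\lambda}_{p,q}(w)$. Moreover, $J_{\kappa,\lambda}(f\,dw_\kappa)=f\,dw_\lambda$ for every function $f\in A^{s,\kappa}_{p,q}(w)$ of polynomial growth.
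\end{theorem}

For $\beta\in\mathbb R$ write $\Lambda^\beta_\kappa=B^{\beta,\kappa}_{\infty,\infty}(w)$ and $\Lambda^\beta(\RN)=\Lambda_0^\beta$. Understanding equality as in Theorem \ref{thm:main}, we get the exact range of the theorem of \cite{DH}.

\begin{corollary}\label{cor:Lip}
If $k\not\equiv0$, then $\Lambda_k^\beta=\Lambda^\beta(\RN)$ if and only if $\beta>-1$. More generally, for $\kappa\ne\lambda$ one has $\Lambda^\beta_\kappa=\Lambda^\beta_\lambda$ if and only if
\[
\beta>-1-2\min\{\min(\kappa(\alpha),\lambda(\alpha)):\kappa(\alpha)\ne\lambda(\alpha)\}.
\]
\end{corollary}

At integer orders there is a second classical space to compare with. For $1<p<\infty$ and $m\in\mathbb N$, let $H^{m,p}_k$ and $W^{m,p}(w)$ be the completions of $\mathcal S$ in the norms $\|(I-\Delta_k)^{m/2}f\|_p$ and $\sum_{|\gamma|\le m}\|\partial^\gamma f\|_p$. Since $w$ need not belong to the Muckenhoupt class of exponent $p$, the space $W^{m,p}(w)$ is not covered by Theorem \ref{thm:main}. Dziuba\'nski and Hejna-{\L}y\.zwa \cite[Theorems 7.1 and 8.1]{DH26} proved that
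\begin{equation}\label{eq:DH26}
\|f\|_{W^{m,p}(w)}\le C\|f\|_{H_k^{m,p}},\qquad f\in\mathcal S,
\end{equation}
for all such $k,m,p$, and that the converse fails if $1+2k(\alpha)=mp$ for some root $\alpha$. We find all cases in which the converse holds.

\begin{theorem}\label{thm:Sob}
Let $1<p<\infty$ and $m\in\mathbb N$. Then $H_k^{m,p}=W^{m,p}(w)$, that is, the two norms are equivalent on $\mathcal S$, if and only if
\begin{equation}\label{eq:nonres}
\frac{1+2k(\alpha)}p\notin\{1,2,\dots,m\}\qquad\text{for every }\alpha\in R.
\end{equation}
\end{theorem}

Besides \cite{DH,DH26}, the closest work is that of T.~A.~Bui. In \cite{Bui1} he identified the homogeneous Dunkl spaces with $|s|<1$, and restricted $p,q$, with the spaces attached to the space of homogeneous type $(\RN,\|\cdot\|,dw)$; see also \cite{HLLW}. In \cite{Bui2} he decomposed them, for every $s$, into smooth Euclidean atoms whose moments vanish with respect to $dw$. The atoms of $A^s_{p,q}(w)$ have vanishing moments with respect to $dx$. For large $s$, where moments play no role, Theorem \ref{thm:main}(a) is therefore to be expected from \cite{Bui2}. The problem solved here is to find exactly when the two kinds of cancellation are interchangeable.

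Several of our tools are borrowed. The maximal function argument in Lemma \ref{lem:Peetre} is Peetre's \cite{Pe}; for a Dunkl version see \cite{Bui2}. Lemma \ref{lem:walls} adapts the argument of Frazier and Jawerth \cite{FJ} that traces of Triebel--Lizorkin spaces do not depend on $q$. Cutting off the walls before integrating by parts is a device used in \cite{DH26}, and the examples in Section \ref{sec:Sob} generalize the one given there.

Part \ref{part1} contains real-variable estimates, which involve no Dunkl analysis. The number $s_*$ comes from counting dyadic cubes along chains of subspaces spanned by roots (Lemma \ref{lem:count}). Condition \eqref{eq:nonres} comes from a reduction to adjacent Weyl chambers and Hardy's inequalities (Theorem \ref{thm:div}). In Part \ref{part2} these estimates are applied to the Dunkl spaces.

\part{Estimates near the walls}\label{part1}

\section{Sequences of functions}

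\subsection{Notation}
Let
\[
d(x,y)=\min_{\sigma\in G}\|\sigma x-y\|,\qquad \omega_j(x,y)=1+2^jd(x,y),\qquad v_j^\kappa(x)=w_\kappa(B(x,2^{-j})),
\]
and $v_j=v_j^k$. We have $\omega_j(x,z)\le\omega_j(x,y)\omega_j(y,z)$. The function $v_j^\kappa$ is $G$-invariant and, as is well known (see \cite{ADH}),
\begin{equation}\label{eq:vol}
v_j^\kappa(x)\sim2^{-jN}\prod_{\alpha\in R}(|\ip\alpha x|+2^{-j})^{\kappa(\alpha)},\qquad j\in\mathbb Z.
\end{equation}
Hence $dw_\kappa$ is doubling, and
\begin{equation}\label{eq:basic}
v_j^\kappa(y)\le C\omega_j(x,y)^{\mathbf N_\kappa}v_j^\kappa(x),\qquad
\int\omega_j(x,y)^{-\mathbf N_\kappa-1}\,dw_\kappa(y)\le Cv_j^\kappa(x).
\end{equation}

Given $p,q$, we fix $0<r<\min(1,p,q)$ and $a=(2\mathbf N+2)/r$. Then $\|\cdot\|_{A_{p,q}}^r$ is subadditive and satisfies Fatou's lemma. We call $h:\RN\to[0,\infty]$ \emph{$j$-regular} if $h(y)\le\omega_j(x,y)^ah(x)$ for all $x,y$. Such a function is $G$-invariant, and it is finite everywhere or nowhere. A sequence $g$ is \emph{regular} if each $g_j$ is $j$-regular. Terms with negative indices are zero.

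\subsection{Averages and shifts}
For measurable $h$, the functions
\[
\mathcal E_jh(x)=\Big(\int\frac{|h(y)|^r}{\omega_j(x,y)^{ar}}\frac{dw(y)}{v_j(y)}\Big)^{1/r},\qquad
\mathcal G_jh(x)=\big\|\omega_j(x,\cdot)^{-a}v_j^{-1/p}h\big\|_p
\]
are $j$-regular. Fubini's theorem and \eqref{eq:basic} give
\begin{equation}\label{eq:G}
\|\mathcal G_jh\|_p\le C\|h\|_p.
\end{equation}

\begin{lemma}\label{lem:seq}
Let $g=(g_j)_{j\ge0}$ be a sequence of measurable functions.
\begin{enumerate}[\rm(a)]
\item $\|(\mathcal E_jg_j)_j\|_{A_{p,q}}\le C\|g\|_{A_{p,q}}$.
\item If $g$ is regular, then $\sup_j\|g_j\|_p\le C\|g\|_{A_{p,q}}$.
\item $\|(g_{j+i})_j\|_{A_{p,q}}\le C(1+|i|)^{1/q}\big(\|g\|_{A_{p,q}}+\sup_j\|g_j\|_p\big)$ for $i\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
First exclude the case of $F_{\infty,q}$ with $q<\infty$. Then (b) and (c) are obvious. By \eqref{eq:basic}, $\mathcal E_jh(x)^r\le C\sum_{\sigma\in G}\mathcal M(|h|^r)(\sigma x)$, where $\mathcal M$ is the Hardy--Littlewood operator of $dw$. Thus (a) follows from the boundedness of $\mathcal M$ on $L^{p/r}(dw)$ and, for $p<\infty$, on $L^{p/r}(dw;\ell^{q/r})$; see \cite{GLY}.

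In the excluded case, let $B=B(x_0,2^{-l})$ and $j\ge l$. For $x\in B$ we have $\omega_l(x_0,y)\le2\omega_j(x,y)$. H\"older's inequality and \eqref{eq:basic} give
\[
\int_B(\mathcal E_jg_j)^q\,dw\le C\int|g_j(y)|^q\int_B\frac{dw(x)}{\omega_j(x,y)^{2\mathbf N+2}}\,\frac{dw(y)}{v_j(y)}
\le C\int\frac{|g_j(y)|^q\,dw(y)}{\omega_l(x_0,y)^{\mathbf N+1}}.
\]
Sum over $j\ge l$ and cover $\RN$ by balls of radius $2^{-l}$ with bounded overlap. The result is at most $Cw(B)\|g\|^q_{F_{\infty,q}}$, which proves (a). For (b), note that $g_j(x)\le2^a\inf_{B(x,2^{-j})}g_j$. For (c), note that the shift adds at most $|i|$ terms to $\sum_{j\ge l}|g_j|^q$.
\end{proof}

\subsection{Sequences concentrated near the walls}
For a nonempty $G$-invariant set $S\subset R$, put
\[
\rho(x)=\min_{\alpha\in S}|\ip\alpha x|,\qquad \eta_j=(1+2^j\rho)^{-1}.
\]
Since $|\rho(x)-\rho(y)|\le\sqrt2\,d(x,y)$, we have
\begin{equation}\label{eq:eta}
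\eta_\nu(y)\le\eta_j(y)\le\sqrt2\,\omega_j(x,y)\eta_j(x)\qquad\text{for }\nu\ge j.
\end{equation}
Set $\tau=q$ if $A=B$, and $\tau=p$ if $A=F$.

\begin{lemma}\label{lem:walls}
For every regular sequence $g$,
\[
\|(\eta_jg_j)_j\|_{B_{p,\tau}}\le C\|g\|_{A_{p,q}},\qquad
\|(\eta_jg_j)_j\|_{A_{p,q}}\le C\|g\|_{B_{p,\tau}}.
\]
\end{lemma}

\begin{proof}
Only $A=F$ needs a proof, and then $B_{p,\tau}=F_{p,p}$. Let $\theta_j=\min(2^j\rho,(2^j\rho)^{-1})$, so that $\sum_j\theta_j^r\le C$. There are finitely many walls, so each ball $B(x,2^{-j})$ contains a ball of radius $c2^{-j}$ on which $\rho\ge c2^{-j}$. On the smaller ball $\theta_jg_j\ge c'\eta_j(x)g_j(x)$. Hence $\eta_jg_j\le C\mathcal E_j(\theta_jg_j)$ by doubling. For $q_1,q_2\in\{p,q\}$, Lemma \ref{lem:seq}(a),(b) yields
\[
\|(\eta_jg_j)_j\|_{F_{p,q_1}}\le C\|(\theta_jg_j)_j\|_{F_{p,q_1}}\le C\big\|\sup\nolimits_jg_j\big\|_p\le C\|g\|_{F_{p,q_2}}.\qedhere
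\]
\end{proof}

\section{Dyadic cubes near the walls}

We keep $S\ne\emptyset$, fix a multiplicity $\lambda$, and define $s(V)$ and $s_*$ by \eqref{eq:sstar}. Let $M_0=\max_{V\in\mathcal V}s(V)-s_*\ge0$. Let $\mathcal D_j$ be the family of dyadic cubes of side $2^{-j}$, and let $x_Q$ be the center of $Q$. We write $p'$ for the conjugate exponent, with $p'=\infty$ if $p\le1$.

\begin{lemma}\label{lem:count}
Let $P\in\mathcal D_j$, $i\ge1$ and $\nu=j+i$. For $Q\in\mathcal D_\nu$ contained in $P$, put
\[
c_Q=\eta_\nu(x_Q)^{M_0}\,\frac{w_\lambda(Q)}{w_\lambda(P)}\Big(\frac{w(P)}{w(Q)}\Big)^{1/p}.
\]
Then $\|(c_Q)_Q\|_{\ell^{p'}}\le C(1+i)^{|R|}2^{is_*}$.
\end{lemma}

\begin{proof}
Attach to $Q$ the chain $V_1\supset\dots\supset V_i$, where
\[
V_h=\operatorname{span}\{\alpha\in R:|\ip\alpha{x_Q}|\le2^{-j-h}\}.
\]
The chain is determined by how many of these inequalities each root satisfies. Thus at most $(1+i)^{|R|}$ chains occur, and it suffices to bound by $C2^{is_*}$ the $\ell^{p'}$ norm over the cubes with one fixed chain.

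A unit vector in the span of a subset of $R$ is a combination of that subset with bounded coefficients. Therefore
\begin{equation}\label{eq:chain}
|\ip e{x_Q}|\le C2^{-j-h}\|e\|\quad(e\in V_h),\qquad
|\ip\alpha{x_Q}|>2^{-j-h}\quad(\alpha\in R\setminus V_h).
\end{equation}
With $n(e)=\#\{h:e\in V_h\}$, it follows that
\[
\frac{|\ip\alpha{x_Q}|+2^{-\nu}}{|\ip\alpha{x_Q}|+2^{-j}}\sim2^{-n(\alpha)}\qquad(\alpha\in R).
\]
By \eqref{eq:vol},
\[
\frac{w_\lambda(Q)}{w_\lambda(P)}\sim\prod_{h=1}^i2^{-N-\lambda(V_h)},\qquad
\frac{w(Q)}{w(P)}\sim\prod_{h=1}^i2^{-N-k(V_h)}.
\]
Let $\epsilon_h=1$ if $V_h\cap S=\emptyset$, and $\epsilon_h=0$ otherwise. The second part of \eqref{eq:chain}, used at the first $h$ with $\epsilon_h=1$ if there is one, gives $\eta_\nu(x_Q)\le2\prod_h2^{-\epsilon_h}$.

To count the cubes, take an orthonormal basis $u_1,\dots,u_N$ such that each $V_h$ is spanned by an initial segment. By \eqref{eq:chain} and $Q\subset P$, all the cubes lie in one box with edges of length $C2^{-j-n(u_l)}$ parallel to the $u_l$. Since $\sum_ln(u_l)=\sum_h\dim V_h$, there are at most $C\prod_h2^{N-\dim V_h}$ of them. Their contribution to the $\ell^{p'}$ norm is at most
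\[
C\prod_{h=1}^i2^{(N-\dim V_h)/p'-N-\lambda(V_h)+(N+k(V_h))/p-M_0\epsilon_h}
=C\prod_{h=1}^i2^{s(V_h)-M_0\epsilon_h}\le C2^{is_*}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:wall}
Let $M\ge M_0+2$ and $b\ge a+\mathbf N_\lambda+N+2$. If $\nu=j+i$, $i\ge1$, and $h$ is $\nu$-regular, then
\[
\frac{2^{\nu N}}{v_j^\lambda(x)}\int\frac{\eta_\nu(y)^Mh(y)v_\nu^\lambda(y)}{\omega_j(x,y)^b}\,dy
\le C(1+i)^{|R|}2^{is_*}\eta_j(x)\,\mathcal G_j(\eta_\nu h)(x).
\]
\end{proposition}

\begin{proof}
On $Q\in\mathcal D_\nu$ the functions $\eta_\nu$ and $h$ are comparable to their values at $x_Q$, and $v_\nu^\lambda\sim w_\lambda(Q)$. Apply \eqref{eq:eta} to one factor $\eta_\nu$ and use \eqref{eq:basic}. The left side is then at most
\[
C\eta_j(x)\sum_{P\in\mathcal D_j}\omega_j(x,x_P)^{-a-N-1}\sum_{Q\in\mathcal D_\nu,\ Q\subset P}c_Q\Big(\frac{w(Q)}{w(P)}\Big)^{1/p}(\eta_\nu h)(x_Q).
\]
By H\"older's inequality, or by $\ell^p\subset\ell^1$ if $p<1$, the inner sum is at most
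\[
C\|(c_Q)\|_{\ell^{p'}}\,w(P)^{-1/p}\|\mathbf 1_P\eta_\nu h\|_p\le C\|(c_Q)\|_{\ell^{p'}}\,\omega_j(x,x_P)^a\,\mathcal G_j(\eta_\nu h)(x).
\]
Lemma \ref{lem:count} and $\sum_P\omega_j(x,x_P)^{-N-1}\le C$ finish the proof.
\end{proof}

\section{Divided differences}

We write $\nabla^mf$ for the vector of all derivatives of order $m$. Recall Hardy's inequalities \cite[Appendix A.4]{St}: for $H\ge0$ and $1<p<\infty$,
\begin{align}
\int_0^\infty\Big(\frac1t\int_t^\infty H\Big)^pt^c\,dt&\le C\int_0^\infty H^pt^c\,dt\qquad\text{if }c>p-1,\label{eq:H1}\\
\int_0^\infty\Big(\frac1t\int_0^tH\Big)^pt^c\,dt&\le C\int_0^\infty H^pt^c\,dt\qquad\text{if }c<p-1.\label{eq:H2}
\end{align}

\begin{theorem}\label{thm:div}
Let $1<p<\infty$ and $m\in\mathbb N$, and assume \eqref{eq:nonres}. Then
\[
\|\nabla^{m-1}\delta_\alpha f\|_p\le C\|\nabla^mf\|_p\qquad\text{for }\alpha\in R,\ f\in\mathcal S.
\]
\end{theorem}

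\begin{proof}
Let $T_x$ be the Taylor polynomial of $f$ of degree $m-1$ at $x$. For $x$ off the walls put
\[
\Theta_\alpha(x)=t^{-m}\sup_{B(x,t)}|T_x-T_{\sigma_\alpha x}|,\qquad t=|\ip\alpha x|.
\]
Fix $x$. The polynomial $\delta_\alpha T_{\sigma_\alpha x}$ is annihilated by $\nabla^{m-1}$. All derivatives of order at most $m-1$ of $f-T_x$ and of $(f-T_{\sigma_\alpha x})\circ\sigma_\alpha$ vanish at $x$. By the equivalence of norms on polynomials of degree at most $m-1$,
\[
|\nabla^{m-1}\delta_\alpha f(x)|=\Big|\nabla^{m-1}\Big(\frac{T_x-T_{\sigma_\alpha x}}{\ip\alpha\cdot}\Big)(x)\Big|\le C\Theta_\alpha(x).
\]
Let $\mathcal C$ be any open Weyl chamber, and let $R_+$ be the set of roots positive on it. It suffices to prove
\begin{equation}\label{eq:Theta}
\|\mathbf 1_{\mathcal C}\Theta_\alpha\|_p\le C\|\nabla^mf\|_p,\qquad\alpha\in R_+.
\end{equation}
The facts on simple roots used below are in \cite[Sections 1.3--1.5 and 1.10]{Hu}. In Steps 1 and 2 we assume that $\alpha$ is simple in $R_+$. We write $w=|\ip\alpha\cdot|^{2k(\alpha)}\widetilde w$, and let $n$ be the largest integer in $[0,m]$ with $np<1+2k(\alpha)$.

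\emph{Step 1: integration from infinity.} Choose $e$ with $\ip\alpha e=1$ that is orthogonal to the other simple roots. Then $\mathcal C$ is a union of half-lines $\{y+te:t>0\}$ with $y\in\alpha^\perp$. Along each of them $\widetilde w$ is nondecreasing, because $\ip\beta e\ge0$ for $\beta\in R_+$. Thus, for $h\in\mathcal S$,
\[
(|h|\widetilde w^{1/p})(y+te)\le\int_t^\infty(|\partial_eh|\widetilde w^{1/p})(y+ue)\,du.
\]
For $i=1,\dots,n$, apply this to the derivatives of $f$ of order $m-i$, and use \eqref{eq:H1} with $c=2k(\alpha)-(i-1)p>p-1$. The same argument works on $\sigma_\alpha\mathcal C$. By induction,
\begin{equation}\label{eq:step1}
\big\|\mathbf 1_{\mathcal C\cup\sigma_\alpha\mathcal C}\,|\ip\alpha\cdot|^{-i}\,\nabla^{m-i}f\big\|_p\le C\|\nabla^mf\|_p,\qquad0\le i\le n.
\end{equation}

\emph{Step 2: integration across the wall.} Write $x\in\mathcal C$ as $y+t\alpha/2$ with $y\in\alpha^\perp$, and put $x(u)=y+u\alpha/2$. Then $x(-t)=\sigma_\alpha x$. If $n<m$, the Taylor polynomial of $f$ of degree $m-n-1$ at $x(u)$, evaluated at $z$, has $u$-derivative
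\[
\frac12\sum_{|\gamma|=m-n-1}\frac{(z-x(u))^\gamma}{\gamma!}\,\partial_\alpha\partial^\gamma f(x(u)).
\]
Integrating this, and estimating the Taylor terms of higher degree directly, we get
\begin{equation}\label{eq:step2}
\Theta_\alpha(x)\le C\sum_{i=1}^n\frac{|\nabla^{m-i}f(x)|+|\nabla^{m-i}f(\sigma_\alpha x)|}{t^i}+\frac C{t^{n+1}}\int_{-t}^t|\nabla^{m-n}f(x(u))|\,du.
\end{equation}
The last term is absent if $n=m$, and the sum is controlled by \eqref{eq:step1}.

Let $n<m$. Then \eqref{eq:nonres} gives $(n+1)p>1+2k(\alpha)$, so $c=2k(\alpha)-np<p-1$. The reflection $\sigma_\alpha$ permutes $R_+\setminus\{\alpha\}$. Hence these roots are positive at $x$ and at $\sigma_\alpha x$, and so on the segment joining them. Consequently $x(u)\in\mathcal C\cup\sigma_\alpha\mathcal C$ for $0<|u|\le t$, and $u\mapsto\log\widetilde w(x(u))$ is even and concave on $[-t,t]$. In particular $\widetilde w(x)\le\widetilde w(x(u))$. Put $H=\mathbf 1_{\mathcal C\cup\sigma_\alpha\mathcal C}|\nabla^{m-n}f|\widetilde w^{1/p}$. The $p$-th power of the last term of \eqref{eq:step2} has $dw$-integral over $\mathcal C$ at most
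\[
C\int_{\alpha^\perp}\int_0^\infty\Big(\frac1t\int_{-t}^tH(y+u\alpha/2)\,du\Big)^pt^c\,dt\,dy
\le C\int H^p\,|\ip\alpha x|^c\,dx\le C\|\nabla^mf\|_p^p,
\]
by \eqref{eq:H2} and \eqref{eq:step1}. This proves \eqref{eq:Theta} for simple roots.

\emph{Step 3: arbitrary roots.} Write $\alpha\in R_+$ as a combination, with strictly positive coefficients, of a set $I$ of simple roots. Then $I$ is a simple system of $R\cap\operatorname{span}I$, so $\sigma_\alpha=\sigma_{\beta_1}\cdots\sigma_{\beta_L}$ with $\beta_l\in I$. Let $\pi_l=\sigma_{\beta_1}\cdots\sigma_{\beta_l}$, $\pi_0=\mathrm{id}$, and $\alpha_l=\pi_{l-1}\beta_l$. The root $\alpha_l$ is simple for the chamber $\pi_{l-1}\mathcal C$. For $x\in\mathcal C$, the points $x_l=\pi_lx$ satisfy
\[
x_l=\sigma_{\alpha_l}x_{l-1},\qquad t_l:=\ip{\alpha_l}{x_{l-1}}=\ip{\beta_l}x\le C\ip\alpha x=Ct.
\]
They all lie in $B(x,Ct)$. Hence every polynomial $T$ of degree at most $m-1$ satisfies $\sup_{B(x,t)}|T|\le C(t/t_l)^{m-1}\sup_{B(x_{l-1},t_l)}|T|$. Telescoping gives
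\[
\Theta_\alpha(x)\le C\sum_{l=1}^L\frac{t_l}t\,\Theta_{\alpha_l}(x_{l-1})\le C\sum_{l=1}^L\Theta_{\alpha_l}(\pi_{l-1}x).
\]
Now \eqref{eq:Theta} follows from Step 2 and the $G$-invariance of $dw$.
\end{proof}

\part{Function spaces in the Dunkl setting}\label{part2}

\section{Preliminaries}

\subsection{Dunkl operators and multipliers}
In this section $\kappa$ is any multiplicity, and $D_j$ are its Dunkl operators. They preserve $\mathcal S$ and are skew-symmetric with respect to $dw_\kappa$. Skew-symmetry persists when one function is in $\mathcal S$ and the other has derivatives of polynomial growth. The Dunkl transform is an automorphism of $\mathcal S$ that turns $D_j$ into multiplication by $i\xi_j$; see \cite{dJ}.

Let $\phi\in C_c^\infty(\mathbb R)$ be even. The kernel $K_j$ of $\phi(2^{-j}\sqrt{-\Delta_\kappa})$ is smooth and symmetric, and
\begin{equation}\label{eq:kernel}
|\partial_x^\gamma\partial_y^{\gamma'}K_j(x,y)|\le C_{\gamma,\gamma',b}\,\frac{2^{j(|\gamma|+|\gamma'|)}}{v_j^\kappa(x)}\,\omega_j(x,y)^{-b}\qquad\text{for all }\gamma,\gamma'\text{ and }b>0.
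\end{equation}
This is contained in \cite[Lemma 2.5]{Bui1}. It also follows from the case $\gamma=\gamma'=0$ \cite[Theorem 4.1]{DH23}, by factoring out $e^{4^{-j}\Delta_\kappa}$ on both sides and using the Gaussian bounds for derivatives of the heat kernel \cite[Theorem 4.1]{ADH}.

For $f\in\mathcal S'$ write $f_j=\Psi_j^\kappa f$. By \eqref{eq:kernel}, $f_j$ is smooth and its derivatives have polynomial growth. The Dunkl transform shows that $f=\sum_jf_j\,dw_\kappa$ in $\mathcal S'$. If $f$ is a function with $|f(x)|\le C(1+\|x\|)^b$, then
\begin{equation}\label{eq:weak}
\lim_{n\to\infty}\int\sum_{j\le n}f_j\,h\,dx=\int fh\,dx\qquad\text{for }h\in L^1((1+\|x\|)^b\,dx).
\end{equation}
Indeed, by \eqref{eq:kernel} the partial sums $\psi_0(2^{-n}\sqrt{-\Delta_\kappa})f$ are bounded by $C'(1+\|x\|)^b$, and \eqref{eq:weak} holds on the dense subspace $w_\kappa C_c^\infty$.

\begin{lemma}\label{lem:local}
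For $h\in C^\infty(\RN)$, $y\in\RN$ and $t>0$, let
\[
[h]_{n,t}=\sum_{|\gamma|\le n}t^{|\gamma|}\sup_{d(z,y)\le t}|\partial^\gamma h(z)|.
\]
Then $|\Delta_\kappa^nh(y)|\le C_nt^{-2n}[h]_{2n,t}$.
\end{lemma}

\begin{proof}
By iteration it suffices to show that $[\delta_\alpha h]_{n-1,t/2}\le Ct^{-1}[h]_{n,t}$. Let $d(z,y)\le t/2$. If $|\ip\alpha z|\ge t/4$, apply the Leibniz rule to the quotient. Otherwise differentiate the formula
$\delta_\alpha h(z)=\int_0^1\partial_\alpha h(z-u\ip\alpha z\alpha)\,du$,
in which the argument stays within distance $t/2$ of $z$.
\end{proof}

\subsection{Peetre maximal functions}
For $b>0$ put $f^*_{j,b}(x)=\sup_y|f_j(y)|\,\omega_j(x,y)^{-b}$. Then $f^*_{j,b}(y)\le\omega_j(x,y)^bf^*_{j,b}(x)$.

\begin{lemma}\label{lem:Peetre}
Let $f\in\mathcal S'$.
\begin{enumerate}[\rm(a)]
\item We have $|\partial^\gamma f_j|\le C_{\gamma,b}2^{j|\gamma|}f^*_{j,b}$. For $j,n\ge1$ we can write $f_j=4^{-jn}\Delta_\kappa^n\widetilde f_j$, where $\widetilde f_j$ satisfies the same bounds, with constants depending also on $n$.
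\item $\|(2^{js}f^*_{j,a})_j\|_{A_{p,q}}\le C\|f\|_{A^{s,\kappa}_{p,q}(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_j=\phi(2^{-j}\sqrt{-\Delta_\kappa})f_j$ if $\phi=1$ on $[-2,2]$. Define $\widetilde f_j$ by the same formula with $\phi(u)=(-u^2)^{-n}$ for $1/2\le|u|\le2$. Then (a) follows from \eqref{eq:kernel}.

For (b), let $b\ge a$ and $0<\varepsilon<1$. Compare $|f_j(y)|$ with the infimum of $|f_j|$ on $B(y,\varepsilon2^{-j})$. By (a) and doubling,
\[
|f_j(y)|\le C_\varepsilon\mathcal E_jf_j(y)+C_b\,\varepsilon f^*_{j,b}(y),
\quad\text{and so}\quad
f^*_{j,b}\le C_\varepsilon\mathcal E_jf_j+C_b\,\varepsilon f^*_{j,b}.
\]
Thus $f^*_{j,b}\le C_b'\,\mathcal E_jf_j$ whenever $f^*_{j,b}$ is finite, which is the case for some $b$ depending on $f$. If $\mathcal E_jf_j$ is finite, this bound and its $j$-regularity show that $f^*_{j,a}$ is finite, so we may take $b=a$. Hence $f^*_{j,a}\le C_a'\,\mathcal E_jf_j$ in all cases, and Lemma \ref{lem:seq}(a) applies.
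\end{proof}

\section{Change of the multiplicity}

This section proves Theorem \ref{thm:change}. The set $S$ is the one defined before \eqref{eq:sstar}. If it is empty, we put $\rho=\infty$ and $\eta_j=0$, and omit all terms containing $s_*$.

\subsection{Case $s>s_*$}
Let $\|f\|_{A^{s,\kappa}_{p,q}(w)}\le1$, $f_\nu=\Psi^\kappa_\nu f$ and $g_\nu=f^*_{\nu,a}$. The sequence $(g_\nu)$ is regular, and Lemmas \ref{lem:Peetre}(b) and \ref{lem:seq}(b) give
\begin{equation}\label{eq:g}
\|(2^{\nu s}g_\nu)_\nu\|_{A_{p,q}}\le C,\qquad\|g_\nu\|_p\le C2^{-\nu s}.
\end{equation}
Fix $L=|s|+\mathbf N/p+1$.

\begin{lemma}\label{lem:high}
Let $x\in\RN$, $j\ge0$, $i\ge1$ and $\nu=j+i$. Suppose that $\Phi\in\mathcal S$ satisfies $|\partial^\gamma\Phi(y)|\le C_{\gamma,b}2^{j|\gamma|}v_j^\lambda(x)^{-1}\omega_j(x,y)^{-b}$ for all $\gamma$ and $b$. Then
\[
\Big|\int\Phi f_\nu\,dw_\lambda\Big|\le C2^{-iL}g_\nu(x)+C(1+i)^{|R|}2^{is_*}\eta_j(x)\,\mathcal G_j(\eta_\nu g_\nu)(x),
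\]
where $C$ depends on $\Phi$ only through finitely many $C_{\gamma,b}$.
\end{lemma}

\begin{proof}
Take $M\ge L+a$ and $b\ge a+\mathbf N_\lambda+N+2$, with $M\ge M_0+2$ if $S\ne\emptyset$. We claim that
\begin{equation}\label{eq:claim}
\Big|\int\Phi f_\nu\,dw_\lambda\Big|\le\frac{C2^{\nu N}}{v_j^\lambda(x)}\int\frac{(2^{-iM}+\eta_\nu(y)^M)\,g_\nu(y)v_\nu^\lambda(y)}{\omega_j(x,y)^b}\,dy.
\end{equation}
This implies the lemma. The part with $\eta_\nu^M$ is estimated by Proposition \ref{prop:wall}. The other part is at most $C2^{-i(M-a)}g_\nu(x)$, because
\[
g_\nu(y)\le2^{ia}\omega_j(x,y)^ag_\nu(x),\qquad
2^{\nu N}v_\nu^\lambda(y)\le C2^{jN}\omega_j(x,y)^{\mathbf N_\lambda}v_j^\lambda(x).
\]

To prove \eqref{eq:claim}, fix a positive system $R_+$, and put $\ell=2^{-\nu}$ and
\[
\chi(y)=\prod_{\alpha\in S\cap R_+}\big(1-\psi_0(\ip\alpha y/\ell)\big).
\]
Where $\chi\ne1$ we have $\eta_\nu\ge1/3$. Since $w_\lambda\le C2^{\nu N}v_\nu^\lambda$, the integral of $(1-\chi)\Phi f_\nu$ obeys \eqref{eq:claim}.

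The function $h=\Phi\chi w_\lambda/w_\kappa$ belongs to $\mathcal S$. Choose an integer $n$ with $2n\ge M+\mathbf N_\lambda$. By Lemma \ref{lem:Peetre}(a),
\begin{equation}\label{eq:parts}
\Big|\int\chi\Phi f_\nu\,dw_\lambda\Big|=\Big|\int hf_\nu\,dw_\kappa\Big|\le C\ell^{2n}\int|\Delta_\kappa^nh|\,g_\nu\,dw_\kappa.
\end{equation}
Fix $y$, let $t=\min(2^{-j},\ell+\rho(y))\ge\ell$, and consider $z$ with $d(z,y)\le t/4$. Then $\ell+\rho(z)\ge t/2$. Put $e=\lambda-\kappa$. We have $\chi w_\lambda/w_\kappa=\prod_{\alpha\in R_+}\phi_\alpha(\ip\alpha\cdot)$, where $\phi_\alpha(u)=|u|^{2e(\alpha)}(1-\psi_0(u/\ell))$ for $\alpha\in S$, and $\phi_\alpha$ is the polynomial $u^{2e(\alpha)}$ otherwise. At $u=\ip\alpha z$,
\[
|\phi_\alpha^{(l)}(u)|\le C_l\,t^{-l}(|u|+t)^{2e(\alpha)}.
\]
For $\alpha\notin S$ this is clear. For $\alpha\in S$ it follows from $|\phi_\alpha^{(l)}(u)|\le C_l(|u|+\ell)^{2e(\alpha)-l}$ and $|u|+\ell\sim|u|+t$. As $t\le2^{-j}$, the Leibniz rule gives
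\[
t^{|\gamma|}|\partial^\gamma h(z)|\le\frac C{v_j^\lambda(x)\,\omega_j(x,z)^b}\prod_{\alpha\in R}(|\ip\alpha z|+t)^{e(\alpha)}.
\]
The right side is $G$-invariant in $z$ and comparable to its value at $y$. By Lemma \ref{lem:local} and \eqref{eq:vol},
\[
\ell^{2n}|\Delta_\kappa^nh(y)|\,w_\kappa(y)
\le C\Big(\frac\ell t\Big)^{2n}\frac{\prod_{\alpha}(|\ip\alpha y|+t)^{\lambda(\alpha)}}{v_j^\lambda(x)\,\omega_j(x,y)^b}
\le C\Big(\frac\ell t\Big)^{M}\frac{2^{\nu N}v_\nu^\lambda(y)}{v_j^\lambda(x)\,\omega_j(x,y)^b}.
\]
Since $\ell/t=\max(2^{-i},\eta_\nu(y))$, inserting this into \eqref{eq:parts} proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:change} for $s>s_*$]
Any $\Phi\in\mathcal S$ satisfies the hypothesis of Lemma \ref{lem:high} with $j=0$ and $x=0$. By \eqref{eq:g}, regularity and $v_0\ge c$, we have $g_\nu(0)\le C2^{\nu(\mathbf N/p-s)}$ and $\mathcal G_0(\eta_\nu g_\nu)(0)\le C2^{-\nu s}$. Hence $\sum_\nu|\int\Phi f_\nu\,dw_\lambda|$ is bounded by a Schwartz seminorm of $\Phi$. Thus the series $J_{\kappa,\lambda}f$ converges in $\mathcal S'$, and
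\begin{equation}\label{eq:sum}
\Psi_j^\lambda J_{\kappa,\lambda}f=\sum_{i\in\mathbb Z}\Psi_j^\lambda f_{j+i}\qquad\text{pointwise}.
\end{equation}

Let $\nu\le j$ and $2n\ge L$. Lemmas \ref{lem:local} and \ref{lem:Peetre}(a) give $|\Delta_\lambda^nf_\nu|\le C4^{\nu n}g_\nu$. For $j\ge1$ we have $\Psi_j^\lambda=4^{-jn}\phi(2^{-j}\sqrt{-\Delta_\lambda})\Delta_\lambda^n$ with a fixed even $\phi\in C_c^\infty$. Since $g_\nu$ is also $j$-regular, \eqref{eq:kernel} yields
\begin{equation}\label{eq:low}
|\Psi_j^\lambda f_\nu|\le C2^{-(j-\nu)L}g_\nu\qquad(\nu\le j).
\end{equation}
For $j=\nu=0$ this follows directly from \eqref{eq:kernel}.

For $\nu=j+i>j$ we use Lemma \ref{lem:high} with $\Phi=\Psi_j^\lambda(x,\cdot)$. By Lemma \ref{lem:walls}, applied twice, together with \eqref{eq:G} and \eqref{eq:g},
\begin{align*}
\big\|\big(2^{js}\eta_j\,\mathcal G_j(\eta_{j+i}g_{j+i})\big)_j\big\|_{A_{p,q}}
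&\le C\big\|\big(2^{js}\mathcal G_j(\eta_{j+i}g_{j+i})\big)_j\big\|_{B_{p,\tau}}\\
&\le C2^{-is}\|(2^{\nu s}\eta_\nu g_\nu)_\nu\|_{B_{p,\tau}}\le C2^{-is}.
\end{align*}
The first term in Lemma \ref{lem:high} and the terms \eqref{eq:low} are handled by Lemma \ref{lem:seq}(c). Altogether,
\[
\|(2^{js}\Psi_j^\lambda f_{j+i})_j\|_{A_{p,q}}\le C(1+|i|)^{1/q}2^{-|i|}+C\,\mathbf 1_{\{i\ge1\}}(1+i)^{|R|}2^{-i(s-s_*)}.
\]
The $r$-th powers are summable over $i\in\mathbb Z$, so $J_{\kappa,\lambda}$ is bounded by \eqref{eq:sum}. If $f$ is a function of polynomial growth, then \eqref{eq:weak} with $h=\Phi w_\lambda$ shows that $J_{\kappa,\lambda}(f\,dw_\kappa)=f\,dw_\lambda$. In particular \eqref{eq:change} holds.
\end{proof}

\subsection{Case $s\le s_*$}
Now $S\ne\emptyset$. Choose $V\in\mathcal V$ with $V\cap S\ne\emptyset$ and $s(V)=s_*$. No root outside $V$ is orthogonal to $V^\perp$. So there is $x_0\in V^\perp$ such that $|\ip\alpha\cdot|\ge1$ on $B(x_0,3)$ for all $\alpha\in R\setminus V$. Let $U=V$ if $p\ge1$ and $U=\RN$ if $p<1$, and put $n=\dim U=n_V$. We use coordinates $x=x_0+x'+x''$ with $x'\in U$ and $x''\in U^\perp$. If $U^\perp=\{0\}$, then $dx''$ is the unit point mass.

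Write $w_\kappa(x)=w_\kappa'(x')w_\kappa''(x)$, where $w_\kappa'(x')=\prod_{\alpha\in R\cap V}|\ip\alpha{x'}|^{\kappa(\alpha)}$. The first factor is homogeneous of degree $\kappa(V)$. The second is smooth and positive on $B(x_0,3)$. We factor $w_\lambda$ in the same way. For $\nu\ge1$ let
\[
E=\{x:x'=0,\ \|x''\|\le1\},\qquad E_\nu=\{x:\operatorname{dist}(x,E)\le2^{-\nu}\}.
\]
Then $\rho=0$ on $E$. At most $C2^{\nu(N-n)}$ cubes $Q\in\mathcal D_\nu$ meet $E_\nu$, and by \eqref{eq:vol} they satisfy
\begin{equation}\label{eq:cubes}
w(Q)\sim2^{-\nu(N+k(V))},\qquad w_\lambda(Q)\sim2^{-\nu(N+\lambda(V))}.
\end{equation}

Fix an even integer $M\ge a+|s|+2$ and a nonzero function $0\le\chi\in C_c^\infty(U^\perp)$ supported in the unit ball. A \emph{$\kappa$-profile} is a function $\Gamma\in C_c^\infty(U)$, supported in the unit ball, such that $\int_U\Gamma Tw'_\kappa\,dx'=0$ for all polynomials $T$ of degree less than $M$. It generates the test functions
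\begin{equation}\label{eq:test}
\varphi_\nu(x)=\Gamma(2^\nu x')\chi(x'')/w_\kappa''(x),\qquad\nu\ge1.
\end{equation}

\begin{lemma}\label{lem:test}
For $f\in\mathcal S'$, $f_j=\Psi_j^\kappa f$ and $b>0$,
\[
\Big|\int f_j\varphi_\nu\,dw_\kappa\Big|\le C_b\,2^{-M|j-\nu|}\int_{E_\nu}f^*_{j,b}\,dw_\kappa.
\]
The same holds with $\lambda$ in place of $\kappa$ throughout.
\end{lemma}

\begin{proof}
If $j<\nu$, subtract from $f_j$ its Taylor polynomial of degree $M-1$ in $x'$ at $x'=0$. This does not change the integral. By Lemma \ref{lem:Peetre}(a), the remainder is at most $C2^{(j-\nu)M}f^*_{j,b}$ on $E_\nu$.

If $j\ge\nu$, write $f_j=2^{-jM}\Delta_\kappa^{M/2}\widetilde f_j$ and integrate by parts. The function $\Delta_\kappa^{M/2}\varphi_\nu$ is supported in $\bigcup_{\sigma\in G}\sigma E_\nu$, and it is bounded by $C2^{\nu M}$ by Lemma \ref{lem:local}. It remains to use the $G$-invariance of $f^*_{j,b}\,dw_\kappa$.
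\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:change} for $s\le s_*$]
Since $V\cap S\ne\emptyset$, the quotient $w_\lambda'/w_\kappa'$ is not a polynomial. So the functional $\Gamma\mapsto\int\Gamma w_\lambda'$ is not a linear combination of the finitely many moment functionals. Hence there is a $\kappa$-profile with $\int_U\Gamma w_\lambda'\,dx'=1$. Put $u_\nu=2^{\nu(n+\lambda(V))}\varphi_\nu\in C_c^\infty(\RN)$. A change of variables shows that
\begin{equation}\label{eq:mu}
u_\nu\,dw_\lambda\to\mu\ \text{ in }\mathcal S',\qquad
\ip\mu\Phi=\int_{U^\perp}\Big(\Phi\frac{w_\lambda''}{w_\kappa''}\Big)(x_0+x'')\,\chi(x'')\,dx''.
\end{equation}
The measure $\mu$ is not zero.

\emph{Step 1: the norms of the $u_\nu$.} The function $\zeta_\nu=(1+2^\nu d(\cdot,E))^{-a}$ is $\nu$-regular, and $\zeta_\nu\le C\mathcal E_\nu\mathbf 1_{E_\nu}$. By Lemma \ref{lem:seq}(a) and \eqref{eq:cubes}, $\|\zeta_\nu\|_p\le C2^{-\nu(n+k(V))/p}$.

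Apply Lemma \ref{lem:test} to the point mass $f$ at $x$, with $b=a+\mathbf N_\kappa+2$. Then $f_j=\Psi_j^\kappa(x,\cdot)$, and $f^*_{j,b}\le Cv_j^\kappa(x)^{-1}\omega_j(x,\cdot)^{-b}$ by \eqref{eq:kernel}. For $y\in E_\nu$ we have $1+2^\nu d(x,E)\le2^{1+|j-\nu|}\omega_j(x,y)$. Using \eqref{eq:basic} and $\rho\le\sqrt2\,d(\cdot,E)$, we obtain
\[
2^{js}|\Psi_j^\kappa\varphi_\nu|\le C2^{js}2^{-(M-a-1)|j-\nu|}(1+2^\nu d(\cdot,E))^{-a-1}\le C2^{-|j-\nu|}\,2^{\nu s}\eta_\nu\zeta_\nu.
\]
Lemmas \ref{lem:seq}(c) and \ref{lem:walls} now give, for finitely supported $(c_\nu)$,
\begin{equation}\label{eq:upper}
\Big\|\sum_\nu c_\nu u_\nu\Big\|_{A^{s,\kappa}_{p,q}(w)}\le C\big\|(2^{\nu(s-s_*)}c_\nu)_\nu\big\|_{\ell^\tau}.
\end{equation}

\emph{Step 2: the case $s<s_*$ or $\tau>1$.} Assume \eqref{eq:change}. If $s<s_*$, then $u_\nu\to0$ in $A^{s,\lambda}_{p,q}(w)$ by \eqref{eq:upper}. If $\tau>1$, the same is true of the means $l^{-1}(u_1+\dots+u_l)$. In either case \eqref{eq:mu} and Fatou's lemma give $\Psi_j^\lambda\mu=0$ for all $j$. Thus $\mu=0$, a contradiction.

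\emph{Step 3: the case $s=s_*$ and $\tau\le1$.} Assume \eqref{eq:change} again. Now \eqref{eq:upper}, \eqref{eq:mu} and Fatou's lemma give $\mu\in A^{s,\lambda}_{p,q}(w)$. Let $\mu_j=\Psi_j^\lambda\mu$, $g_j=\mu^*_{j,a}$ and $\varepsilon_j=2^{js}\|\eta_jg_j\|_p$. By Lemmas \ref{lem:Peetre}(b) and \ref{lem:walls}, $(\varepsilon_j)\in\ell^\tau$, so $\varepsilon_j\to0$.

Evaluation at $0$ is not a linear combination of moment functionals, so there is a $\lambda$-profile equal to $1$ at $0$. Let $\widetilde\varphi_\nu$ be its test functions \eqref{eq:test}, formed with $w_\lambda''$. Then $\ip\mu{\widetilde\varphi_\nu}=c_0>0$ does not depend on $\nu$.

If $Q\in\mathcal D_\nu$ meets $E_\nu$, then $\sup_Qg_j\le C2^{(a+1)|j-\nu|}\inf_Q\eta_jg_j$. Sum over these cubes, using \eqref{eq:cubes} and H\"older's inequality; for $p<1$ their number is bounded. We get
\begin{align*}
\int_{E_\nu}g_j\,dw_\lambda&\le C2^{(a+1)|j-\nu|}\,2^{\nu[(N-n)/p'-N-\lambda(V)+(N+k(V))/p]}\|\eta_jg_j\|_p\\
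&=C2^{(a+1)|j-\nu|}\,2^{\nu s}\|\eta_jg_j\|_p.
\end{align*}
By Lemma \ref{lem:test},
\[
c_0=\sum_j\int\mu_j\widetilde\varphi_\nu\,dw_\lambda\le C\sum_j2^{-|j-\nu|}\varepsilon_j\longrightarrow0\qquad\text{as }\nu\to\infty.
\]
This contradiction completes the proof.
\end{proof}

\section{Sobolev spaces}\label{sec:Sob}

The multiplier theorem of \cite{DH19} implies that a symbol $\mathfrak m$ with $|\partial^\gamma\mathfrak m(\xi)|\le C_\gamma\|\xi\|^{-|\gamma|}$ for all $\gamma$ defines a bounded Dunkl multiplier on $L^p(dw)$, $1<p<\infty$. Apply it to $\mathfrak m_\gamma=\xi^\gamma(1+\|\xi\|^2)^{-m/2}$ for $|\gamma|\le m$, and note that $(1+\|\xi\|^2)^{m/2}$ is a linear combination of the functions $\xi^\gamma\mathfrak m_\gamma$. This gives
\begin{equation}\label{eq:HD}
\|f\|_{H_k^{m,p}}\sim\sum_{|\gamma|\le m}\|D^\gamma f\|_p,\qquad f\in\mathcal S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
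Assume \eqref{eq:nonres}. It then holds for all smaller $m$ as well. Theorem \ref{thm:div} gives $\|\nabla^{l-1}D_jf\|_p\le C\|\nabla^lf\|_p$ for $1\le l\le m$. By iteration, $\|D^\gamma f\|_p\le C\|\nabla^{|\gamma|}f\|_p$ for $|\gamma|\le m$. Together with \eqref{eq:HD} and \eqref{eq:DH26}, this proves that the norms are equivalent.

Conversely, suppose that $1+2k(\alpha)=np$ with $n\in\{1,\dots,m\}$. Write $x=y+te$, where $e=\alpha/\sqrt2$ and $y\in\alpha^\perp$. Choose $y_0\in\alpha^\perp$ at distance at least $3$ from all other walls. Take nonzero functions $\chi\in C_c^\infty(\alpha^\perp\cap B(y_0,1))$ and $\theta\in C_c^\infty((-2,-1))$. For $z\in\mathbb Z$ and large $L$, put
\[
f_z(x)=t^z\operatorname{sgn}(t)\,\theta(L^{-1}\log|t|)\,\chi(y).
\]
Let $\Omega_L$ be the union of the $G$-images of the set $\{\|y-y_0\|\le1,\ -2L\le\log|t|\le-L\}$, and let $\varrho$ be the distance to the union of all walls. Then $\varrho=|t|$ on the support of $f_z$, and $\varrho\le1/L$ on $\Omega_L$. We denote by $O_z$ any smooth function $h$ supported in $\Omega_L$ such that
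\[
|\partial^\gamma h|\le C_\gamma L^{-1}\varrho^{z-|\gamma|}\qquad\text{for all }\gamma,
\]
with constants independent of $L$. Ordinary and Dunkl derivatives send $O_z$ to $O_{z-1}$. The function $f_z$, its first derivatives in $y$, and $\delta_\beta f_z$ for $\beta\ne\pm\alpha$ are all $O_{z-1}$. Since $f_z\circ\sigma_\alpha=(-1)^{z+1}f_z$, it follows that
\[
\partial_ef_z=zf_{z-1}+O_{z-1},\qquad D_ef_z=c_zf_{z-1}+O_{z-1},
\]
where $c_z=z$ for odd $z$ and $c_z=z+2k(\alpha)$ for even $z$.

Take $f=f_{m-n}$. The range $1-n\le z\le m-n$ contains $0$, so $\partial^\gamma f=O_{-n}$ for all $|\gamma|\le m$. No $c_z$ in this range vanishes, because $z+2k(\alpha)\ge n(p-1)>0$. Hence $D_e^mf=cf_{-n}+O_{-n}$ with $c\ne0$. On $\Omega_L$ we have $\varrho^{-np}w\sim\varrho^{-1}$. Therefore $\|O_{-n}\|_p\le CL^{1/p-1}$ and $\|f_{-n}\|_p\sim L^{1/p}$. By \eqref{eq:HD}, $\|f\|_{H_k^{m,p}}\ge c'L\|f\|_{W^{m,p}(w)}$ for large $L$, so the norms are not equivalent.
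\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first check, by a standard argument, that our scale contains the spaces of \cite{DH}. The lemma also describes the norms of nonpositive order through the Poisson semigroup.

\begin{lemma}\label{lem:Poisson}
Let $\beta\in\mathbb R$, $m\in\mathbb N_0$ and $m>\beta$. For $f\in L^\infty$,
\[
\|f\|_{B^{\beta,k}_{\infty,\infty}(w)}\sim\|P_1f\|_\infty+\sup_{0<t\le1}t^{m-\beta}\|\partial_t^mP_tf\|_\infty.
\]
For $\beta>0$, the space $B^{\beta,k}_{\infty,\infty}(w)$ is the one defined by \eqref{eq:Lip}, with equivalent norms.
\end{lemma}

\begin{proof}
Let $\mathcal L=\sqrt{-\Delta_k}$, $f_j=\Psi_j^kf$ and $Q_t^n=(t\mathcal L)^nP_t=(-t)^n\partial_t^nP_t$. By \cite[Proposition 5.1]{ADH}, the kernel of $Q_t^n$ is bounded by $C_n$ times the Markov kernel of $P_t$. Thus $Q_t^n$ and the operators in \eqref{eq:kernel} are uniformly bounded and weak$^*$ continuous on $L^\infty$, and multiplier identities between them hold there.

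Let $j\ge1$ and $n\ge-m$. With suitable even $\phi,\phi_n\in C_c^\infty$ we have
\[
f_j=\phi(2^{-j}\mathcal L)Q^m_{2^{-j}}f,\qquad Q_t^mf_j=(2^jt)^{-n}Q_t^{m+n}\phi_n(2^{-j}\mathcal L)f_j.
\]
The identity $e^{|u|}=2\cosh u-e^{-|u|}$ gives an operator $T$, bounded on $L^\infty$, with $f_0=T\Psi_0^kP_1f=P_1Tf_0$. These formulas for $f_j$ and $f_0$ bound the Besov norm by the Poisson expression. They also give, for $0<t\le1$, $j\ge0$ and every $n\ge0$,
\[
\|Q_t^mf_j\|_\infty\le C_n\min\big((2^jt)^m,(2^jt)^{-n}\big)\|f_j\|_\infty,\qquad\|P_1f_j\|_\infty\le C_n2^{-jn}\|f_j\|_\infty.
\]
Taking $n>|\beta|$ and summing over $j$, as \eqref{eq:weak} permits, proves the opposite bound.

If $\beta>0$, then $\sum_jf_j$ converges uniformly for every $f$ in the Besov space, so $f$ is a function with $\|f\|_\infty\le C\|f\|_{B^{\beta,k}_{\infty,\infty}(w)}$. Finally, $\|f\|_\infty$ controls both $\|P_1f\|_\infty$ and the part $t>1$ of \eqref{eq:Lip}.
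\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:Lip}]
Write $s_*(\kappa,\lambda)$ for the number \eqref{eq:sstar}, and let $s_0=\max(s_*(\kappa,\lambda),s_*(\lambda,\kappa))$. If $s\le s_0$, Theorem \ref{thm:change} shows that the quasi-norms of $A^{s,\kappa}_{p,q}(w)$ and $A^{s,\lambda}_{p,q}(w)$ are not equivalent on $C_c^\infty$.

Let $s>s'>s_0$, $f\in A^{s,\kappa}_{p,q}(w)$ and $h_n=\sum_{j\le n}\Psi_j^\kappa f$. The function $\Psi_j^\kappa(f-h_n)$ vanishes for $j<n$, and by \eqref{eq:kernel} it is bounded by $Cf^*_{j,a}$. By Lemma \ref{lem:Peetre}(b), $h_n\to f$ in $A^{s',\kappa}_{p,q}(w)$. Each $h_n$ has polynomial growth, so it is fixed by $J_{\lambda,\kappa}J_{\kappa,\lambda}$. This operator is bounded at the order $s'$, hence it fixes $f$. By symmetry, $J_{\kappa,\lambda}$ and $J_{\lambda,\kappa}$ are mutually inverse isomorphisms at the order $s$, and both preserve functions of polynomial growth.

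It remains to compute $s_0$. For $(\kappa,\lambda)=(k,0)$ we have $S=\{k>0\}$, and so $s_*(k,0)=s_k(p)$; when $p<1$, the maximum is attained at $V=\operatorname{span}R$. For $(\kappa,\lambda)=(0,k)$, the set $S$ is contained in $\{k>0\}$ and each $s(V)$ is smaller by $k(V)$. Thus $s_0=s_k(p)$, which proves Theorem \ref{thm:main}.

For $p=\infty$ the maximum in \eqref{eq:sstar} is attained on a line, so $s_*(\kappa,\lambda)=-1-2\min_S\lambda$. Since $\{\lambda<\kappa\}\subset S\subset\{\lambda\ne\kappa\}$, the number $s_0$ is the one stated in Corollary \ref{cor:Lip}.
\end{proof}

\end{document}
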